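\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[top=1in,bottom=1in,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Hc}{\overline{\mathbb{H}}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\id}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
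\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Psie}{\Psi_{\mathrm{edge}}}
\newcommand{\Psim}{\Psi_{\mathrm{min}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{The Dyson equation with flat self-energy:\\ edges and cusps by scalar subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alt, Erd\H{o}s and Kr\"uger on the singularities of the solution $m$ of the Dyson equation
\[ -m(z)^{-1}=z\id-a+S[m(z)] \]
with a flat self-energy $S$. It states that, wherever $m$ is continuous up to the real axis, every zero of the density in its support is a square root edge or a cubic root cusp. Flatness allows one to subtract a scalar semicircular part from $S$. We show by a continuity argument that the resulting subordination function stays away from the spectrum of the remaining equation. Its inverse is then a scalar holomorphic function with negative third derivative, and the classification follows. No stability operator, Perron--Frobenius theory or perturbed cubic equation is needed. The proof applies to any unital $C^*$-algebra with a state, and $S$ need not be symmetric. We also obtain the uniform version of the theorem, which describes small gaps and small local minima by universal shape functions.
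\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalue density of many large Hermitian random matrices and the distribution of a shifted operator-valued semicircular element are computed from one and the same equation, the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
-m(z)^{-1}=z\id-a+S[m(z)] .
\end{equation}
It is posed in an operator algebra $\alg$ with a state $\avg{\,\cdot\,}$. The data are a self-adjoint element $a$ and a positivity-preserving linear map $S$, the \emph{self-energy}. For each $z$ in the upper half-plane $\Hb$, exactly one solution has positive definite imaginary part \cite{HFS}. The function $\avg{m}$ is the Stieltjes transform of a probability measure $\rho$, the \emph{self-consistent density of states}. For a random matrix $H$ one takes $a=\mathbb{E}H$ and $S[x]=\mathbb{E}(H-a)x(H-a)$. In free probability, $S$ is the covariance map of the semicircular element.

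Suppose that $S$ is \emph{flat}, which means that $S[x]$ is comparable to $\avg{x}\id$ for $x\ge0$. The main theorem of Alt, Erd\H{o}s and Kr\"uger \cite[Theorem~2.5]{AEK} says that, wherever $m$ is continuous up to the real axis, the density of $\rho$ can vanish in only two ways. It behaves like a square root at an edge of its support and like a cubic root at an interior zero. A uniform version \cite[Theorem~7.1]{AEK} describes the transition between the two. These results underlie the proofs of cusp universality in \cite{EKS,EHR}. In this paper we give a new and much shorter proof of both.

The classification was first obtained for commutative algebras by Ajanki, Erd\H{o}s and Kr\"uger \cite{CPAM,QVE}. Regular edges in matrix algebras were treated in \cite{Edge}. For the general case, the only proof known to us is that of \cite{AEK}. It conjugates the linearization of \eqref{eq:dyson} by a balanced polar decomposition of $m$, proves a spectral gap by a Perron--Frobenius argument, and expands the unstable eigenvector by non-self-adjoint perturbation theory. This leads to an approximate cubic equation. One then shows that its two leading coefficients do not vanish together, and selects the correct root. The recent work of Huang, Su and Xu \cite{HSX} on non-symmetric vector equations also proceeds through the linearization and an approximate cubic equation.

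We use flatness in a different way. Its lower bound says that $S_0=S-c_1\avg{\,\cdot\,}\id$ still preserves positivity for some $c_1>0$. Hence $\rho$ is the free convolution of a semicircle law with the density of states $\mu$ of the pair $(a,S_0)$. This alone does not classify the singularities, since such convolutions can vanish with other exponents when the subordination function reaches $\supp\mu$; see \cite{Biane,BWZ}. Our main step, Proposition~\ref{pro:separation}, shows that this does not happen where $m$ is bounded. What remains is a question about one holomorphic function of one variable.

The scalar part of the argument goes back to Pastur \cite{Pastur} and, above all, to Biane \cite{Biane}. The description of the subordination function by its inverse, the boundary curve used in Section~\ref{sec:shape}, and the $1/3$-H\"older regularity of free convolutions with a semicircle law are Biane's. We include proofs of what we need. Deducing square and cubic root behaviour from a positive distance between a subordination function and a support is also familiar for scalar free convolutions; see \cite{Biane,CP,BES,Moreillon}. The removal of a small Gaussian component is standard in proofs of universality. Near a cusp it is used in \cite[Section~5]{EKS}, with the shape analysis of \cite{AEK} as an input. Here we remove a component of order one and derive the shape analysis from it. Finally, Proposition~\ref{pro:separation} is related to the characterization of the support in \cite[Lemma~D.1]{AEK}, which is proved there through the stability operator and the implicit function theorem. No result of \cite{AEK} is used below.

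We do not treat the other results of \cite{AEK}, such as the band mass formula, the bounds on the stability operator needed for local laws, or the variants in which flatness is replaced by spectral assumptions.

\section{Main results}

Throughout, $\alg$ is a unital $C^*$-algebra with unit $\id$ and norm $\norm{\,\cdot\,}$, and $\avg{\,\cdot\,}$ is a state on $\alg$. We write $\alg_+$ for the set of positive invertible elements, $\im x=(x-x^*)/(2\ii)$, $\Hc=\Hb\cup\R$, and $D_r(w)$ for the open disk of radius $r$ around $w\in\Cb$. A \emph{data pair} $(a,S)$ consists of $a=a^*\in\alg$ and a linear map $S\colon\alg\to\alg$ with $S[x]\ge0$ for $x\ge0$. Such a map is bounded and commutes with the involution. We call $S$ \emph{flat} if there are $0<c_1\le c_2$ with
\begin{equation}\label{eq:flat}
c_1\avg{x}\id\le S[x]\le c_2\avg{x}\id\qquad\text{for all }x\ge0 .
\end{equation}
The setting of \cite{AEK} is the special case where $\alg$ is a von Neumann algebra, the state is a faithful normal trace, and $S$ is symmetric.

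We take two facts from the literature. Both are already needed to define $m$ and $\rho$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For every data pair and every $z\in\Hb$, equation \eqref{eq:dyson} has exactly one solution with $\im m(z)\in\alg_+$. It is holomorphic in $z$, and $\norm{m(z)}\le1/\im z$ \cite[Theorem~2.1]{HFS}.\footnote{In the notation of \cite{HFS}, take $W=-\ii m$, $V=-\ii(z\id-a)-\eps\id$ and $\eta(W)=S[W]+\eps\id$ with $0<\eps<\im z$. The solution is holomorphic because it is the limit of iterates that are holomorphic in $z$ and bounded by $1/\im z$.}
\item\label{F2} A holomorphic function $f\colon\Hb\to\Hb$ with $\ii\eta f(\ii\eta)\to-1$ as $\eta\to\infty$ is the Stieltjes transform $f(z)=\int(s-z)^{-1}\nu(\dd s)$ of a probability measure $\nu$ on $\R$. Moreover, $\nu$ is the weak limit of $\pi^{-1}\im f(s+\ii\eta)\,\dd s$ as $\eta\downarrow0$ (Nevanlinna representation and Stieltjes inversion).
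\end{enumerate}
By \eqref{eq:dyson} and the bound in \ref{F1}, we have $\ii\eta\, m(\ii\eta)\to-\id$. Thus \ref{F2} applies to $\varphi(m)$ for every state $\varphi$. The \emph{density of states} $\rho$ is the measure whose Stieltjes transform is $\avg{m}$.

We begin with a proposition that gives a meaning to the values $\rho(\tau)$. It is proved in Section~\ref{sec:reduced}.

\begin{proposition}[Continuity of the density of states]\label{pro:density}
Let $(a,S)$ be a data pair satisfying \eqref{eq:flat}. Then $\avg{m}$ extends continuously to $\Hc$, and
\begin{equation}\label{eq:hoelder}
\abs{\avg{m(z_1)}-\avg{m(z_2)}}^3\le2c_1^{-2}\abs{z_1-z_2},\qquad z_1,z_2\in\Hc .
\end{equation}
In particular, $\rho$ has the continuous density $\rho(\tau)=\pi^{-1}\im\avg{m(\tau)}$. Its support lies in $[-R,R]$, where $R=\norm{a}+4c_2c_1^{-1/2}$.
\end{proposition}

If $m$ itself extends continuously to an open interval $I\subset\R$, we put $v=\pi^{-1}\im m$ on $I$. This is the density on $I$ of the operator-valued measure called $v$ in \cite{AEK}. The main theorem reads as follows.

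\begin{theorem}[Edges and cusps]\label{thm:main}
Let $(a,S)$ be a data pair satisfying \eqref{eq:flat}, and assume that $m$ extends continuously to a nonempty open interval $I\subset\R$. At each $\tau_0\in\supp\rho\cap I$ with $\rho(\tau_0)=0$, exactly one of the following holds, with some $v_0\in\alg_+$.
\begin{itemize}[leftmargin=1.5cm]
\item[Edge:] $\tau_0$ is a left edge (upper signs) or a right edge (lower signs). That is, $\im m(\tau_0\mp\omega)=0$ for all small $\omega\ge0$, and
\[ \im m(\tau_0\pm\omega)=v_0\,\omega^{1/2}+\ord(\omega),\qquad\omega\downarrow0 . \]
\item[Cusp:] $\tau_0$ is an interior point of $\supp\rho$, and
\[ \im m(\tau_0+\omega)=v_0\,\abs{\omega}^{1/3}+\ord(\abs{\omega}^{2/3}),\qquad\omega\to0 . \]
\end{itemize}
Furthermore, $\supp\rho\cap I=\supp v\cap I$. The components of this set are intervals with nonempty interior that are closed in $I$. Only finitely many of them meet any given interval $I'\subset I$ on which $m$ is bounded. This applies to every compact $I'$, and to $I'=I$ if $m$ is bounded on $I$.
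\end{theorem}

\begin{remark}[Number of bands]
The wording of \cite[Theorem~2.5]{AEK} asserts finiteness on all of $I$ without a boundedness condition. What is proved there, in \cite[Theorem~7.2\,(ii)]{AEK}, is finiteness away from $\partial I$ under a uniform bound on $m$, and Theorem~\ref{thm:main} contains this. The condition cannot be dropped: Appendix~\ref{app:example} gives an example, in the setting of \cite{AEK}, with infinitely many components in $I$.
\end{remark}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:reduced}--\ref{sec:proof}. Its uniform version, which includes small gaps and small nonzero minima, is Theorem~\ref{thm:shape} below.

\subsection{Main ideas of the proof}

Let $n$ solve the Dyson equation with self-energy $S_0=S-c_1\avg{\,\cdot\,}\id$, and let $\mu$ be its density of states. By uniqueness, $m(z)=n(\zeta(z))$ with the scalar function $\zeta(z)=z+c_1\avg{m(z)}$.

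\paragraph{Separation.} We have $\im\zeta\ge c_1\avg{\im m}$. So wherever $m$ is bounded, the quotient $\im n(w)/\im w$ is bounded at $w=\zeta(z)$, however close $z$ is to the real axis. The imaginary part of the Dyson equation propagates this bound to a disk of fixed radius. Such a disk cannot meet $\supp\mu$.

\paragraph{Classification.} The function $\zeta$ is inverted by $Z(w)=w-c_1\avg{n(w)}$. At real points outside $\supp\mu$,
\begin{equation}\label{eq:third}
Z'''(x)=-6c_1\int\frac{\mu(\dd s)}{(s-x)^4}<0 .
\end{equation}
Hence $\zeta$ has at worst a cubic root singularity. The sign in \eqref{eq:third} also determines the branch of the root.

\section{The reduced Dyson equation}\label{sec:reduced}

In this section we set up the subordination and prove Proposition~\ref{pro:density}. From now on \eqref{eq:flat} is assumed. We put
\[ S_0[x]=S[x]-c_1\avg{x}\id . \]
Then $0\le S_0[x]\le c_2\avg{x}\id$ for $x\ge0$, so $(a,S_0)$ is a data pair. Let $n\colon\Hb\to\alg$ be the solution of the \emph{reduced Dyson equation}
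\begin{equation}\label{eq:reduced}
-n(w)^{-1}=w\id-a+S_0[n(w)],
\end{equation}
and set $h(w)=\im n(w)/\im w$. For invertible $x$ we have $\im x=x^*\im(-x^{-1})\,x$. Therefore \eqref{eq:dyson} and \eqref{eq:reduced} give
\begin{equation}\label{eq:im}
\im m=m^*\big((\im z)\id+S[\im m]\big)m,\qquad\quad h=n^*\big(\id+S_0[h]\big)n .
\end{equation}
By \ref{F2}, for each state $\varphi$ there is a probability measure $\mu_\varphi$ with
\begin{equation}\label{eq:states}
\varphi(n(w))=\int\frac{\mu_\varphi(\dd s)}{s-w},\qquad\quad\varphi(h(w))=\int\frac{\mu_\varphi(\dd s)}{\abs{s-w}^2}.
\end{equation}
We pass from states to norms by the inequality $\norm{x}\le2\sup_\varphi\abs{\varphi(x)}$. Let $\mu$ be the measure that belongs to $\varphi=\avg{\,\cdot\,}$. For $z\in\Hb$ and $w\in\Cb\setminus\supp\mu$ we define
\[
\zeta(z)=z+c_1\avg{m(z)},\qquad Z(w)=w-c_1\int\frac{\mu(\dd s)}{s-w},\qquad J(w)=c_1\int\frac{\mu(\dd s)}{\abs{s-w}^2}.
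\]
Then $J=c_1\avg{h}$ on $\Hb$, and
\begin{equation}\label{eq:ZJ}
\im Z(w)=(1-J(w))\im w,\qquad\quad Z'(x)=1-J(x)\quad\text{for }x\in\R\setminus\supp\mu .
\end{equation}

\begin{lemma}[Subordination]\label{lem:sub}
For all $z\in\Hb$ we have $\zeta(z)\in\Hb$ and
\[ m(z)=n(\zeta(z)),\qquad Z(\zeta(z))=z,\qquad J(\zeta(z))<1 . \]
\end{lemma}

\begin{proof}
Clearly $\im\zeta(z)>0$. Since $z\id+S[m(z)]=\zeta(z)\id+S_0[m(z)]$, the element $m(z)$ solves \eqref{eq:reduced} at $w=\zeta(z)$. Uniqueness gives the first identity. Applying $\avg{\,\cdot\,}$ to it gives the second. The inequality then follows from \eqref{eq:ZJ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:density}]
Let $z_1\neq z_2$ lie in $\Hb$. Put $w_j=\zeta(z_j)$, $g_j=\avg{m(z_j)}$ and $f_j(s)=(s-w_j)^{-1}$. By Lemma~\ref{lem:sub}, we have $w_1\ne w_2$, $g_j=\int f_j\,\dd\mu$ and $c_1\int\abs{f_j}^2\dd\mu<1$. From $g_1-g_2=(w_1-w_2)\int f_1f_2\,\dd\mu$ we obtain
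\begin{equation}\label{eq:lip}
c_1\abs{g_1-g_2}\le\abs{w_1-w_2}
\end{equation}
and
\[
\re\frac{z_1-z_2}{w_1-w_2}=1-c_1\re\int f_1f_2\,\dd\mu\ \ge\ \frac{c_1}2\int\abs{f_1-\bar f_2}^2\dd\mu\ \ge\ \frac{c_1}2\abs{g_1-\bar g_2}^2\ \ge\ \frac{c_1}2\abs{g_1-g_2}^2 .
\]
The last step uses $g_1,g_2\in\Hb$. Multiplying the two estimates proves \eqref{eq:hoelder} on $\Hb$. The extension to $\Hc$ follows, and \ref{F2} gives the density.

It remains to bound the support. By \eqref{eq:im} we have $n^*n\le h$, so Lemma~\ref{lem:sub} gives $\avg{m^*m}\le1/c_1$. For a state $\varphi$, the Cauchy--Schwarz inequality for the positive functional $\varphi\circ S$ yields $\abs{\varphi(S[m])}^2\le\varphi(S[\id])\,\varphi(S[m^*m])\le c_2^2/c_1$. Hence
\begin{equation}\label{eq:inverse}
\norm{m(z)^{-1}+z\id}\le\norm{a}+2c_2c_1^{-1/2},\qquad z\in\Hb .
\end{equation}
For $\abs{z}>R$ this implies $c_2\norm{m}^2\le1/4$. On the other hand, $\avg{\im m}\le\norm{m}^2(\im z+c_2\avg{\im m})$ by \eqref{eq:im}. Letting $\im z\downarrow0$ shows that $\rho(\tau)=0$ for $\abs{\tau}>R$.
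\end{proof}

In particular, $\zeta$ extends continuously to $\Hc$, and $\im\zeta(\tau)=\pi c_1\rho(\tau)$ for $\tau\in\R$.

\section{Separation from the reduced spectrum}\label{sec:separation}

In this section we show that $\zeta$ keeps a distance from $\supp\mu$ wherever $m$ is bounded. We fix constants $c_3,k>0$ and a point $\tau_0$ such that
\begin{equation}\label{eq:assumption}
\norm{a}\le c_3,\qquad\tau_0\in\supp\rho,\qquad\liminf_{\eta\downarrow0}\norm{m(\tau_0+\ii\eta)}\le k .
\end{equation}

\begin{convention}[Comparison relation]
The \emph{model parameters} are $c_1,c_2,c_3$ and $k$. For real numbers or self-adjoint elements, $x\lesssim y$ means $x\le Cy$ with a constant $C>0$ that depends only on the model parameters, and $x\sim y$ means $x\lesssim y\lesssim x$. In Sections~\ref{sec:separation} and~\ref{sec:shape}, $\ord(\alpha)$ denotes a quantity of norm $\lesssim\alpha$.
\end{convention}

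\begin{proposition}[Separation]\label{pro:separation}
Assume \eqref{eq:assumption} and put $w_0=\zeta(\tau_0)$. There is $r\sim1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The disk $D_{2r}(w_0)$ does not meet $\supp\mu$.
\item The functions $n$ and $h$ extend to $D_r(w_0)\cap\Hc$ with Lipschitz constants $\lesssim1$, and $h\sim\id$ on this set.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any $z_1=\tau_0+\ii\eta$ with $0<\eta\le1$ and $\norm{m(z_1)}\le k+1$. Put $w_1=\zeta(z_1)$, $n_1=n(w_1)=m(z_1)$ and $h_1=h(w_1)$. By \eqref{eq:inverse} and $\abs{\tau_0}\le R$ we have $n_1^*n_1\sim\id$. Lemma~\ref{lem:sub} gives $\avg{h_1}\le1/c_1$. Thus $S_0[h_1]\le(c_2/c_1)\id$, and $h_1\lesssim\id$ by \eqref{eq:im}.

For $r\in(0,1]$ consider the convex set $U=D_{3r}(w_1)\cap\Hb$ and its subset
\[ V=\{w\in U\colon h(w)\le2h_1\}. \]
The set $V$ contains $w_1$ and is closed in $U$. Let $w\in V$. By \eqref{eq:states} and the Cauchy--Schwarz inequality,
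\[ \abs{\varphi(n(w)-n_1)}\le\abs{w-w_1}\,\varphi(h(w))^{1/2}\varphi(h_1)^{1/2}\lesssim r \]
for every state $\varphi$. So $n(w)=n_1+\ord(r)$. Using \eqref{eq:im} first at $w$ and then at $w_1$, we find
\begin{equation}\label{eq:improve}
h(w)\le n(w)^*\big(\id+2S_0[h_1]\big)n(w)=2h_1-n_1^*n_1+\ord(r).
\end{equation}
We also have $h(w)\ge n(w)^*n(w)=n_1^*n_1+\ord(r)$. Hence we can fix $r\sim1$, independently of $z_1$, such that
\[ \tfrac12n_1^*n_1\le h(w)\le2h_1-\tfrac12n_1^*n_1\qquad\text{for all }w\in V . \]
Since $h$ is continuous on $\Hb$, the upper bound shows that $V$ is open. Therefore $V=U$, and $h\sim\id$ on $U$.

In particular, $\im\varphi(n(w))\lesssim\im w$ on $U$. By Stieltjes inversion, no $\mu_\varphi$ has mass in $D_{3r}(w_1)\cap\R$. By \eqref{eq:assumption} and the continuity of $\zeta$, we may choose $z_1$ with $\abs{w_1-w_0}<r$. Then $D_{2r}(w_0)\subset D_{3r}(w_1)$, which proves (i). For $s\in\supp\mu_\varphi$, the two kernels in \eqref{eq:states} are Lipschitz in $w\in D_r(w_0)$ with constants $r^{-2}$ and $2r^{-3}$. Taking the supremum over $\varphi$ proves (ii).
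\end{proof}

By \eqref{eq:hoelder}, there is $\delta_0\sim1$ such that $\zeta(z)\in D_r(w_0)$ for all $z\in\Hc$ with $\abs{z-\tau_0}\le\delta_0$. For these $z$, the formula $m=n\circ\zeta$ defines a $1/3$-H\"older continuous extension of $m$, and
\begin{equation}\label{eq:transfer}
\im m(z)=\im\zeta(z)\cdot h(\zeta(z))=\im\zeta(z)\cdot\big(h(w_0)+\ord(\abs{\zeta(z)-w_0})\big).
\end{equation}

\section{Edges and cusps -- Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section the constants in the error terms may depend on $\tau_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_0\in\supp\rho\cap I$ with $\rho(\tau_0)=0$. Then $w_0=\zeta(\tau_0)$ is real, and Proposition~\ref{pro:separation} applies with any $k\ge\norm{m(\tau_0)}$. So $Z$ is holomorphic near $w_0$ and real on the real axis, and $Z(w_0)=\tau_0$ by Lemma~\ref{lem:sub} and continuity. By \eqref{eq:third},
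\[ Z(w)-\tau_0=\alpha\,(w-w_0)^p\big(1+\ord(\abs{w-w_0})\big),\qquad p\in\{1,2,3\},\quad\alpha\in\R\setminus\{0\}, \]
and $\alpha<0$ if $p=3$. Taking the $p$-th root of the last factor, we write $Z-\tau_0=\alpha\chi^p$. Here $\chi$ is holomorphic near $w_0$ and real on the real axis, with $\chi(w_0)=0$ and $\chi'(w_0)=1$. In particular, $\im\chi(w)$ has the same sign as $\im w$ near $w_0$.

For small $\omega\in\Hc$ put $\Theta(\omega)=\chi(\zeta(\tau_0+\omega))$. This function is continuous, and $\Theta(\omega)\in\Hb$ for $\omega\in\Hb$. Lemma~\ref{lem:sub} and \eqref{eq:transfer} give
\begin{equation}\label{eq:root}
\alpha\,\Theta(\omega)^p=\omega,\qquad\quad\im m(\tau_0+\omega)=h(w_0)\im\Theta(\omega)+\ord(\abs{\omega}^{2/p}).
\end{equation}
Moreover, $\im m(\tau_0+\omega)=0$ whenever $\Theta(\omega)$ is real. We go through the three values of $p$.

\emph{Case $p=1$.} Then $\Theta(\omega)$ is real for real $\omega$, so $\rho$ vanishes near $\tau_0$. This contradicts $\tau_0\in\supp\rho$.

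\emph{Case $p=2$.} Let $\omega$ be real. If $\alpha\omega\ge0$, then $\Theta(\omega)$ is real. If $\alpha\omega<0$, then $\Theta(\omega)=\ii\abs{\omega/\alpha}^{1/2}$, because $\im\Theta\ge0$. So $\tau_0$ is an edge, with $v_0=\abs{\alpha}^{-1/2}h(w_0)\in\alg_+$.

\emph{Case $p=3$.} Let $\omega\in\Hb$. Since $\alpha<0$, the only cube root of $\omega/\alpha$ in $\Hb$ is the one with argument $(\pi+\arg\omega)/3$. By continuity, $\im\Theta(\omega)=\frac{\sqrt3}2\abs{\omega/\alpha}^{1/3}$ for real $\omega$ of either sign. So $\tau_0$ is a cusp, with $v_0=\frac{\sqrt3}2\abs{\alpha}^{-1/3}h(w_0)\in\alg_+$.

We turn to the statements about the support. On $I$ we have $\rho=\avg{v}$ and, by \eqref{eq:im}, $0\le v\le c_2\norm{m}^2\rho\,\id$. Hence $\supp\rho\cap I=\supp v\cap I$. Each point of this set is an edge, a cusp or a point of positive density, so each component has nonempty interior.

Finally, let $m$ be bounded on an interval $I'\subset I$, and let $N$ be the set of zeros of $\rho$ in $\supp\rho\cap I'$. Proposition~\ref{pro:separation} applies at all points of $N$ with the same $r$. Since $p\ge2$ at these points, $Z'$ vanishes on $\zeta(N)$. For $x\in\zeta(N)$, the function $Z'$ is strictly concave on $(x-2r,x+2r)$ by \eqref{eq:third}. This interval therefore contains at most two points of $\zeta(N)$. As $\zeta(N)\subset\zeta([-R,R])$ is bounded, it is finite, and so is $N=Z(\zeta(N))$. Every boundary point of $\supp\rho$ in $I'$ belongs to $N$, so only finitely many components meet $I'$.
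\end{proof}

\section{Uniform shape analysis}\label{sec:shape}

The constants in Theorem~\ref{thm:main} deteriorate when two edges are close to each other. In this section we prove the uniform version. It involves the shape functions of \cite{QVE,AEK},
\begin{align*}
\Psie(\lambda)&=\frac{\sqrt{\lambda(1+\lambda)}}{\big(1+2\lambda+2\sqrt{\lambda(1+\lambda)}\big)^{2/3}+\big(1+2\lambda-2\sqrt{\lambda(1+\lambda)}\big)^{2/3}+1},&&\lambda\ge0,\\
\Psim(\lambda)&=\frac{\sqrt{1+\lambda^2}}{\big(\sqrt{1+\lambda^2}+\lambda\big)^{2/3}+\big(\sqrt{1+\lambda^2}-\lambda\big)^{2/3}-1}-1,&&\lambda\in\R .
\end{align*}

\begin{theorem}[Shape near small local minima]\label{thm:shape}
There are $\rho_*\sim1$ and $\delta_*\sim1$ with the following property. Assume \eqref{eq:flat} and \eqref{eq:assumption}, and let $\tau_0$ be a local minimum of $\rho$ with $\rho_0=\rho(\tau_0)\le\rho_*$. Then $m$ extends continuously to $[\tau_0-\delta_*,\tau_0+\delta_*]$, and there is $v_0\sim\id$ such that
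\begin{equation}\label{eq:shape}
\im m(\tau_0+\omega)=\im m(\tau_0)+v_0\Psi(\omega)+\ord\Big(\rho_0\abs{\omega}^{1/3}\,\mathbf{1}(\abs{\omega}\le\rho_0^3)+\Psi(\omega)^2\Big)
\end{equation}
for $\abs{\omega}\le\delta_*$. Exactly one of the following cases occurs, and it determines $\Psi$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Edge:} $\tau_0$ is a left or right edge, and $\omega$ is restricted to $\omega\ge0$ or $\omega\le0$, respectively. Let $G\in(0,\infty]$ be the length of the adjacent component of $\R\setminus\supp\rho$. Then
\[ \Psi(\omega)=\Delta^{1/3}\Psie(\abs{\omega}/\Delta), \]
where $\Delta=G$ if $G<\infty$ and $\Delta=1$ otherwise. The choice $\Delta=1$ is also allowed whenever $G\gtrsim1$.
\item \emph{Cusp:} $\rho_0=0$, $\tau_0$ is an interior point of $\supp\rho$, and $\Psi(\omega)=\abs{\omega}^{1/3}$.
\item \emph{Nonzero minimum:} $\rho_0>0$, and $\Psi(\omega)=\wt\rho\,\Psim(\omega/\wt\rho^{\,3})$ for some $\wt\rho\sim\rho_0$.
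\end{enumerate}
\end{theorem}

This contains \cite[Theorem~7.1]{AEK}, where $m$ is assumed to be bounded above a whole interval around $\tau_0$. For the proof we parametrize the curve $\zeta(\R)$ by its real part, following \cite{Biane}. We then compare it with the curve that arises when $Z$ is a cubic polynomial.

\subsection{The boundary curve}

We first need a converse of Lemma~\ref{lem:sub}. It uses only \eqref{eq:flat}.

\begin{lemma}[Range of the subordination function]\label{lem:range}
Let $w\in\Hc\setminus\supp\mu$ satisfy $J(w)\le1$. Then $Z(w)\in\Hc$ and $\zeta(Z(w))=w$. If in addition $w$ is real, then $Z(w)\in\supp\rho$ if and only if $J(w)=1$.
\end{lemma}

\begin{proof}
Suppose first that $w\in\Hb$ and $J(w)<1$. Then $z=Z(w)\in\Hb$ by \eqref{eq:ZJ}, and $n(w)$ solves \eqref{eq:dyson} at $z$. By uniqueness, $n(w)=m(z)$, so $\zeta(z)=w$. In general, $J(w+\ii\eta)<J(w)\le1$ for $\eta>0$, and we let $\eta\downarrow0$.

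Now let $w$ be real. If $J(w)<1$, then $Z'(w)>0$. So $Z$ maps a small real neighbourhood of $w$ onto a real neighbourhood of $Z(w)$. There $\zeta$ is real by the first part, and hence $\rho$ vanishes. Conversely, if $Z(w)\notin\supp\rho$, then $\zeta$ is holomorphic at $Z(w)$. Differentiating $Z(\zeta(z))=z$ gives $Z'(w)\ne0$, that is, $J(w)\ne1$.
\end{proof}

For the rest of the section, $\tau_0$ is as in Theorem~\ref{thm:shape}. We write $w_0=\zeta(\tau_0)=x_0+\ii y_0$, so that $y_0=\pi c_1\rho_0$.

\begin{lemma}[Comparison with a cubic]\label{lem:curve}
If $\rho_*\sim1$ is small enough, there are $\delta\sim1$, $A_0\sim1$ and $d\in\R$, with $\abs{d}\lesssim1$ and $dy_0=0$, such that the following holds. Put
\[ \wh y(\xi)=\big(y_0^2+6d\xi+3\xi^2\big)^{1/2},\qquad\quad\wh\omega(\xi)=2A_0\,\xi\,\big(y_0^2+(3d+2\xi)^2\big). \]
On the interval $X=\{\xi\in[-\delta,\delta]\colon d\xi\ge0\}$ there are continuous real functions $y$ and $\omega$ with $\zeta(\tau_0+\omega(\xi))=x_0+\xi+\ii y(\xi)$ and
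\begin{equation}\label{eq:compare}
y-y_0=(\wh y-y_0)\big(1+\ord(\eps)\big),\qquad\omega=\wh\omega\,\big(1+\ord(\eps)\big),\qquad\eps=y_0^2+\abs{\xi}.
\end{equation}
Both factors $1+\ord(\eps)$ lie in $[1/2,2]$. Moreover, if $y_0=0$, then
\begin{equation}\label{eq:Zprime}
Z'(x_0+\xi)=-A_0(6d\xi+3\xi^2)+\ord(\abs{\xi}^3),\qquad\abs{\xi}\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:separation}\,(i), Lemma~\ref{lem:sub} and continuity, we have $Z(w_0)=\tau_0$ and $J(w_0)\le1$. In fact $J(w_0)=1$. This follows from \eqref{eq:ZJ} if $y_0>0$, and from Lemma~\ref{lem:range} if $y_0=0$. Define
\[ K(\xi,u)=c_1\int\frac{\mu(\dd s)}{(s-x_0-\xi)^2+u},\qquad A=-\partial_uK,\qquad A_0=A(0,y_0^2), \]
so that $J(x_0+\xi+\ii y)=K(\xi,y^2)$. For $\abs{\xi}\le r/2$ and $\abs{u-y_0^2}\le r^2$, the denominator is at least $r^2$ on $\supp\mu$. Hence $K$ is smooth there, also for negative $u$, and its derivatives up to order three are $\ord(1)$. Jensen's inequality and $K(0,y_0^2)=1$ give $A_0\ge1/c_1$, so $A_0\sim1$. By the implicit function theorem, there are $\delta\sim1$ and a function $u$ on $[-\delta,\delta]$ with
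\[ K(\xi,u(\xi))=1,\qquad u(0)=y_0^2,\qquad\abs{u'}+\abs{u''}+\abs{u'''}\lesssim1 . \]
Wherever $u(\xi)\ge0$, we put
\[ y(\xi)=u(\xi)^{1/2},\qquad w(\xi)=x_0+\xi+\ii y(\xi),\qquad\omega(\xi)=Z(w(\xi))-\tau_0 . \]
Since $J(w(\xi))=1$, the number $\omega(\xi)$ is real, and $\zeta(\tau_0+\omega(\xi))=w(\xi)$ by Lemma~\ref{lem:range}. In particular, $y(\xi)=\pi c_1\rho(\tau_0+\omega(\xi))$. We set $d=u'(0)/6$. If $y_0>0$, then $u$ has a local minimum at $0$ because $\rho$ has one at $\tau_0$. Thus $dy_0=0$ in all cases.

At the point $(0,y_0^2)$ we have
\[ \partial_\xi K=A_0u'(0)=6A_0d,\qquad\quad\partial_\xi^2K=c_1\int\frac{6(s-x_0)^2-2y_0^2}{\abs{s-w_0}^6}\,\mu(\dd s)=6A_0+\ord(y_0^2). \]
For $y_0=0$ this proves \eqref{eq:Zprime}, since $Z'(x_0+\xi)=1-K(\xi,0)$. Differentiating $K(\xi,u(\xi))=1$ twice gives $u''(0)=6+\ord(y_0^2+\abs{d})$. On $X$ we have $\abs{d+\xi}=\abs{d}+\abs{\xi}$. Hence Taylor's formula and one integration yield
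\begin{equation}\label{eq:u}
u'(\xi)=6(d+\xi)\big(1+\ord(\eps)\big),\qquad u(\xi)-y_0^2=(6d\xi+3\xi^2)\big(1+\ord(\eps)\big),\qquad\xi\in X .
\end{equation}
For small $\rho_*$ and $\delta$, this shows that $u>0$ on $X\setminus\{0\}$ and $y=\wh y\,(1+\ord(\eps))$. The first relation in \eqref{eq:compare} now follows from $y-y_0=(u-y_0^2)/(y+y_0)$.

On $X\setminus\{0\}$, the derivative $\omega'=Z'(w)(1+\ii y')$ is real, so $\omega'=(1+y'^2)\re Z'(w)$. From $\re(s-w)^{-2}=\abs{s-w}^{-2}-2u\abs{s-w}^{-4}$ and $J(w)=1$ we get $\re Z'(w)=2uA$, where $A=A(\xi,u(\xi))=A_0(1+\ord(\abs{\xi}))$. Together with $2yy'=u'$ and \eqref{eq:u}, this gives
\[ \omega'=2A\Big(u+\frac{u'^2}4\Big)=2A_0\big(\wh y^{\,2}+9(d+\xi)^2\big)\big(1+\ord(\eps)\big)=\wh\omega'\,\big(1+\ord(\eps)\big). \]
Since $\wh\omega'\ge0$ and $\omega(0)=0$, integration proves the second relation in \eqref{eq:compare}. Decreasing $\rho_*$ and $\delta$ once more puts both factors in $[1/2,2]$.
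\end{proof}

By \eqref{eq:compare}, $\omega(\xi)$ has the sign of $\xi$, and $\abs{\omega(\xi)}\gtrsim\abs{\xi}^3$. So there is $\delta_*\sim1$, with $\delta_*\le\delta_0$, such that
\begin{equation}\label{eq:cover}
\omega(X)\supset\{t\in[-\delta_*,\delta_*]\colon dt\ge0\}.
\end{equation}
If $y_0=d=0$, then $\rho$ is therefore positive on both sides of $\tau_0$, and we are in case (b). The next lemma shows that $d\ne0$ corresponds to case (a).

\begin{lemma}[Size of the gap]\label{lem:gap}
Let $d\neq0$ and put $\wh\Delta=4A_0\abs{d}^3$. Then $\tau_0$ is a left edge if $d>0$ and a right edge if $d<0$. Each $\Delta$ allowed in Theorem~\ref{thm:shape}\,(a) satisfies $\abs{\log(\Delta/\wh\Delta)}\lesssim\abs{d}$.
\end{lemma}

\begin{proof}
We treat $d>0$; the other case is symmetric. By Lemma~\ref{lem:curve}, $\rho$ is positive immediately to the right of $\tau_0$. By \eqref{eq:Zprime} and \eqref{eq:third}, the function
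\[ q(t)=Z'(x_0-t)=3A_0\,t\,(2d-t)+\ord(t^3),\qquad0\le t\le\delta, \]
is strictly concave, and it is positive for small $t>0$. If $q>0$ on $(0,t)$, then by \eqref{eq:ZJ} and Lemma~\ref{lem:range} the interval $(Z(x_0-t),\tau_0)$ does not meet $\supp\rho$. So $\tau_0$ is a left edge.

Suppose that $d\le d_*$ for a sufficiently small $d_*\sim1$. Then $q(3d)<0$, and the first positive zero of $q$ is $t_1=2d+\ord(d^2)$. Lemma~\ref{lem:range} gives $Z(x_0-t_1)\in\supp\rho$. Hence
\[ G=\int_0^{t_1}q(t)\,\dd t=4A_0d^3+\ord(d^4), \]
which is the claim for $\Delta=G$. The choice $\Delta=1$ requires $G\gtrsim1$, and then $\Delta\sim\wh\Delta\sim d\sim1$.

If $d>d_*$, then $q(t)\gtrsim t$ on an interval $[0,t_*]$ with $t_*\sim1$, so $G\gtrsim1$. A finite $G$ is at most $2R$. Thus again $\Delta\sim\wh\Delta\sim d\sim1$, and the claim holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

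The identities $\sinh3t=(2\cosh2t+1)\sinh t$ and $\cosh3t=(2\cosh2t-1)\cosh t$ show that
\begin{equation}\label{eq:param}
\Psie\Big(\frac{\cosh3t-1}2\Big)=\frac{\sinh t}2\quad(t\ge0),\qquad\quad\Psim(\sinh3t)=\cosh t-1\quad(t\in\R).
\end{equation}
Let $\lambda$ denote the respective argument. Differentiation in $t$ gives
\begin{equation}\label{eq:logder}
\frac{\lambda\Psie'(\lambda)}{\Psie(\lambda)}=\frac{\tanh(3t/2)}{3\tanh t}=\frac12+\ord(\min\{\lambda,1\}),\qquad\frac{\lambda\Psim'(\lambda)}{\Psim(\lambda)}=\frac{\tanh3t}{3\tanh(t/2)}=\ord(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The extension of $m$ was constructed at the end of Section~\ref{sec:separation}. We first show that, in each of the three cases, there is $\gamma\sim1$ with
\begin{equation}\label{eq:model}
\wh y(\xi)-y_0=\gamma\,\Psi(\wh\omega(\xi))\big(1+\ord(\abs{\xi})\big),\qquad\xi\in X .
\end{equation}

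\emph{Cusp ($y_0=d=0$).} Here $\wh y=\sqrt3\abs{\xi}$ and $\wh\omega=8A_0\xi^3$. So \eqref{eq:model} holds without error, with $\gamma=\frac{\sqrt3}2A_0^{-1/3}$.

\emph{Nonzero minimum ($y_0>0$, $d=0$).} Put $\gamma=\sqrt3\,(2A_0)^{-1/3}$ and $\wt\rho=y_0/\gamma$. The substitution $\sqrt3\,\xi=y_0\sinh t$ gives $\wh y=y_0\cosh t$ and $\wh\omega=\wt\rho^{\,3}\sinh3t$. By \eqref{eq:param}, \eqref{eq:model} again holds without error.

\emph{Edge ($y_0=0$, $d\ne0$).} The substitution $\xi=d(\cosh t-1)$, $t\ge0$, gives $\wh y=\sqrt3\abs{d}\sinh t$ and $\abs{\wh\omega}=\wh\Delta(\cosh3t-1)/2$. Thus $\wh y=2\sqrt3\abs{d}\,\Psie(\abs{\wh\omega}/\wh\Delta)$. By Lemma~\ref{lem:gap} we have $\Delta\sim\wh\Delta\sim\abs{d}^3$. The same lemma and \eqref{eq:logder} yield
\[ \log\frac{\Psie(\abs{\wh\omega}/\wh\Delta)}{\Psie(\abs{\wh\omega}/\Delta)}=\frac12\log\frac{\Delta}{\wh\Delta}+\ord\Big(\abs{d}\min\Big\{\frac{\abs{\wh\omega}}{\abs{d}^3},1\Big\}\Big). \]
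The error is $\ord(\abs{\xi})$, because $\abs{\wh\omega}\sim d^2\abs{\xi}$ when $\abs{\xi}\le\abs{d}$. This proves \eqref{eq:model} with $\gamma=2\sqrt3\abs{d}\,\Delta^{1/6}\wh\Delta^{-1/2}\sim1$.

By \eqref{eq:cover}, every $\omega$ in the theorem equals $\omega(\xi)$ for some $\xi\in X$. We abbreviate $\Psi=\Psi(\omega)$ and $y=y(\xi)$. By \eqref{eq:compare} and \eqref{eq:logder}, replacing $\wh\omega$ by $\omega$ in \eqref{eq:model} costs a factor $1+\ord(\eps)$. All factors involved are comparable to $1$. Hence
\[ y-y_0=\gamma\Psi\cdot\big(1+\ord(y_0^2+\abs{\xi})\big),\qquad\quad\Psi\sim y-y_0\sim\wh y-y_0 . \]
We insert this into \eqref{eq:transfer} and set $v_0=\gamma h(w_0)\sim\id$. The result is
\[ \im m(\tau_0+\omega)-\im m(\tau_0)=v_0\Psi+\ord(E),\qquad\quad E=(y_0+\Psi)(\abs{\xi}+\Psi). \]

It remains to bound $E$. If $y_0=0$, then $\Psi\sim\wh y\ge\abs{\xi}$, so $E\lesssim\Psi^2$. If $y_0>0$, then
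\[ \Psi\sim\frac{\xi^2}{y_0+\abs{\xi}},\qquad\quad\abs{\omega}\sim\abs{\xi}\,(y_0^2+\xi^2). \]
For $\abs{\omega}>\rho_0^3$ this gives $y_0\lesssim\abs{\xi}\sim\Psi$, so $E\lesssim\Psi^2$. For $\abs{\omega}\le\rho_0^3$ it gives $\Psi\lesssim\abs{\xi}\lesssim y_0$, so $E\lesssim y_0\abs{\xi}\lesssim\rho_0\abs{\omega}^{1/3}$. This proves \eqref{eq:shape}.
\end{proof}

\appendix

\section{An example with infinitely many bands}\label{app:example}

In this appendix we show that continuity of $m$ on an open interval $I$ does not force $\supp\rho\cap I$ to have finitely many components. Let $\alg=\ell^\infty(\{0,1,2,\dots\})$, $\avg{x}=\sum_jp_jx_j$ and $S[x]=\avg{x}\id$, with
\[ a_j=2^{-j},\quad p_j=\frac{8^{-j}}{32}\quad(j\ge1),\qquad\quad a_0=-2,\quad p_0=1-\sum_{j\ge1}p_j . \]
The state is a faithful normal trace, and $S$ is symmetric and flat with $c_1=c_2=1$. Here $S_0=0$, $n(w)=(a-w\id)^{-1}$ and $\mu=\sum_jp_j\delta_{a_j}$. Lemma~\ref{lem:sub} and continuity give
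\begin{equation}\label{eq:atoms}
\abs{\zeta(z)-a_j}^2\ge p_j,\qquad z\in\Hc,\quad j\ge0 .
\end{equation}
The spectrum of $a$ consists of the $a_j$ and $0$. So $m=(a-\zeta\id)^{-1}$ is continuous wherever $\zeta\neq0$. By \eqref{eq:lip}, we have $\abs{z_1-z_2}\le2\abs{\zeta(z_1)-\zeta(z_2)}$ on $\Hc$, so $\zeta$ has at most one zero. Hence there is $\tau_*\in\R$ such that $m$ extends continuously to $(-\infty,\tau_*)$ and to $(\tau_*,\infty)$.

Let $x_l=3\cdot2^{-l-1}$ for $l\ge1$. Then $\abs{a_j-x_l}\ge a_j/4$ for all $j\ge1$, so
\[ J(x_l)\le\frac14+16\sum_{j\ge1}4^jp_j=\frac34 . \]
By Lemma~\ref{lem:range}, the points $\tau_l=Z(x_l)$ lie outside $\supp\rho$, and $\zeta(\tau_l)=x_l$. If $l<l'$, then $x_{l'}<a_l<x_l$. So $\re\zeta(\tau)=a_l$ for some $\tau$ between $\tau_l$ and $\tau_{l'}$, and $\pi\rho(\tau)=\im\zeta(\tau)>0$ by \eqref{eq:atoms}. Thus the $\tau_l$ lie in pairwise different components of $\R\setminus\supp\rho$. One of the two half-lines contains infinitely many $\tau_l$, and therefore infinitely many components of $\supp\rho$.

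\end{document}
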